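\documentclass[aps,prl,twocolumn,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Free energy of the Hopfield model with dependent patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the free energy of the Hopfield model, at every load $\alpha$ and temperature $T$, when the stored patterns depend on one another. The $M\simeq\alpha N$ values stored by a neuron form a vector $\xi$, drawn independently for each neuron from any law with bounded second-moment matrix and concentrated quadratic forms. The answer is a variational principle over one vector $h\in\R^M$: the patterns act as Gaussian ones with the same spectrum, placed in the external field $h\cdot\xi$, at a cost $T|h|^2/2$. The principle (i) shows that the law of $\xi$ matters only through its spectrum and its one-dimensional marginals, (ii) gives the large deviations of the hidden layer, hence the retrieval landscape, (iii) establishes the thermodynamic limit for mixing stationary sequences of patterns, and (iv) shows that among normalized uncorrelated patterns the pressure is smallest for Gaussian and largest for binary ones. In particular, (v) uncorrelated binary patterns in this class have the free energy of independent ones, whatever their higher-order dependence. The proof rests on an inverse central limit theorem: every non-Gaussian marginal of $\xi$ is detected by a list of only $e^{o(N)}$ directions.
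\end{abstract}

\maketitle

\paragraph{Introduction.}
In the Hopfield model \cite{Hop82}, neuron $i$ carries a spin $\sigma_i=\pm1$ and a vector $\xi_i=(\xi_i^1,\dots,\xi_i^M)$, which lists its value in each of $M$ memories. The energy is
\begin{equation}\label{eq:H}
H_N(\sigma)=-\frac N2|m(\sigma)|^2,\qquad m(\sigma)=\frac1N\sum_{i=1}^N\sigma_i\xi_i,
\end{equation}
where $m$ is the vector of Mattis overlaps. Amit, Gutfreund and Sompolinsky (AGS) analyzed the regime $M/N\to\alpha>0$ by replicas \cite{AGS85,AGS87}, and its rigorous solution is very recent. For Gaussian patterns a variational principle was given by Camilli, Contucci and Mingione \cite{CCM26}, and the limit also follows from the solution of orthogonally invariant spin glasses \cite{OAI26}. For independent $\pm1$ patterns the limit was shown to exist in \cite{BD26} and was identified by Ali, Boursier, Chen, Ho, Issa and Mourrat \cite{ABC26}.

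Memories, however, are seldom independent. They come in temporal sequences \cite{GTA93,CT94} or are built from shared features \cite{Mez17,NLP23}. The capacity of such networks has been studied \cite{Low98,Sto26}, but to our knowledge their free energy at positive load and low temperature has not been determined rigorously. The obstacle is that retrieval is a failure of Gaussian universality. The proof of \cite{ABC26} locates this failure on finitely many coordinates of $\R^M$ and makes the other patterns Gaussian, which uses their independence. Universality theorems for dependent data \cite{HL23,MS22} assume that all relevant projections of $\xi$ are Gaussian. For a general law one does not know in advance which projections are not, nor how many of them there are.

In this Letter we show that the non-Gaussian directions are always few, in the sense of entropy, and we deduce the pressure $p_N=\frac1N\log2^{-N}\sum_\sigma e^{-\beta H_N(\sigma)}$ at every $\beta=1/T$. The solution of the Gaussian model is taken from the literature. The reduction to it is new and is proved in full in the End Matter.

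\paragraph{The result.}
Let $\xi_1,\dots,\xi_N$ be independent copies of a vector $\xi\in\R^M$, whose law may depend on $N$, and let $M/N\to\alpha\in(0,\infty)$. Put $\Sigma=\E\,\xi\xi^{\mathsf T}$. We make two assumptions.

(A) $\|\Sigma\|\le C_0$, and the empirical law of the eigenvalues of $\Sigma$ converges to a law $\pi$.

(B) There is $\varepsilon_N\to0$ such that, for all symmetric $A$,
\begin{equation}\label{eq:B}
\Var(\xi\cdot A\xi)\le\varepsilon_NN\,\Tr A^2 .
\end{equation}
Condition (B) is of the kind used to prove the Marchenko--Pastur law for dependent data \cite{BZ08}. Independent centered entries with bounded fourth moments satisfy it with a constant in place of $\varepsilon_NN$. No independence, symmetry or product structure is required of the coordinates of $\xi$.

The reference model is Gaussian. Let $\Sigma_\circ$ have the eigenvectors of $\Sigma$, with the ordered eigenvalues replaced by the quantiles of $\pi$; this removes the outliers. With $g_i$ independent standard Gaussian vectors, and fields $x_i$ whose empirical law converges to $\eta$ in the Wasserstein distance $W_1$, set
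\begin{equation}\label{eq:ref}
\cP(\eta)=\lim_{N\to\infty}\frac1N\E\log\frac1{2^N}\sum_\sigma
e^{\frac\beta{2N}|\sum_i\sigma_i\Sigma_\circ^{1/2}g_i|^2+\sum_ix_i\sigma_i}.
\end{equation}
By \cite{OAI26}, such a limit exists, and is given by a Parisi-type formula, for every orthogonally invariant coupling matrix whose spectral law converges to a compactly supported law and whose extreme eigenvalues converge to the edges of its support. The Wishart matrix in \eqref{eq:ref} has these properties \cite{BS98}. Only the existence of the limit enters our proof. The functional $\cP$ depends on $(\alpha,\beta,\pi)$ alone, and is $1$-Lipschitz in $W_1$. By gauge invariance it sees only the law of $|x|$.

For $h\in\R^M$ let $\eta_h$ be the law of $h\cdot\xi$, and define
\begin{equation}\label{eq:Psi}
\Psi_N(h)=\cP(\eta_h)-\frac{|h|^2}{2\beta},\qquad P_N=\sup_{h\in\R^M}\Psi_N(h).
\end{equation}
Under (A) and (B), for every $\alpha,\beta>0$,
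\begin{equation}\label{eq:main}
\lim_{N\to\infty}\E\,|p_N-P_N|=0 .
\end{equation}

We prove a stronger statement. Let $\gamma$ be the law $\mathcal N(0,\beta I/N)$ on $\R^M$. The Hubbard--Stratonovich transformation gives $p_N=p_N(0)$, where
\begin{equation}\label{eq:HS}
p_N(W)=\frac1N\log\int e^{NW(\theta)}\prod_{i=1}^N\cosh(\theta\cdot\xi_i)\,\gamma(d\theta).
\end{equation}
If the functions $W=W_N$ are bounded and Lipschitz for the norm $\|\theta\|_\infty=\max_\mu|\theta_\mu|$, uniformly in $N$, then
\begin{equation}\label{eq:laplace}
\lim_{N\to\infty}\E\,\Big|p_N(W)-\sup_{h\in\R^M}\{W(h)+\Psi_N(h)\}\Big|=0 .
\end{equation}

\paragraph{The mechanism.}
The proof has three steps. The first and main one concerns the law of a single vector $\xi$. Consider
\begin{equation}\label{eq:K}
K(\theta)=e^{\theta\cdot\Sigma\theta/2}\,\E\,e^{i\theta\cdot\xi},
\end{equation}
which equals one for a centered Gaussian vector. Its gradient is $\nabla K(\theta)=ie^{\theta\cdot\Sigma\theta/2}v(\theta)$, with
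\begin{equation}\label{eq:v}
v(\theta)=\E\big[(\xi-i\Sigma\theta)\,e^{i\theta\cdot\xi}\big]\in\mathbb C^M .
\end{equation}
We prove that, for all fixed $\rho,\delta>0$,
\begin{equation}\label{eq:net}
\{v(\theta):|\theta|\le\rho\}\ \text{has a $\delta$-net of size }e^{o(N)} .
\end{equation}
If $b$ is almost orthogonal to this net, then $K(h+b)\simeq K(h)$. If $h\cdot\Sigma b\simeq0$ as well, this says that $(h+b)\cdot\xi$ is distributed like $h\cdot\xi$ plus an independent Gaussian variable. The classical theorems on projections \cite{Sud78,DF84} state that most directions are Gaussian. Statement \eqref{eq:net} gives a test that catches every exceptional one, as is needed here, since the Gibbs measure is free to select exceptional directions. In the language of nonlinear large deviations \cite{CD16,Eld18}, $K$ has a gradient of low complexity.

To see why \eqref{eq:net} holds, draw $\theta$ from an exponentially large family and observe it through a Gaussian channel too weak to identify it. Adding $\xi$ to the observation costs only a bounded relative entropy. Together with (B), this forces $\theta\cdot\xi$ to be Gaussian given the observation. Stein's identity then shows that $v(\theta)$ is a function of the observation, so the family cannot contain exponentially many separated values of $v$.

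The second step covers the hidden layer by $e^{o(N)}$ sectors $\theta=h+b$, with $h$ fixed and $b$ almost orthogonal to the net. Inside a sector the neurons can be replaced one at a time, as in Lindeberg's method \cite{Cha05,KM11}, with $\theta\cdot\xi_i$ becoming $h\cdot\xi_i+b\cdot\Sigma^{1/2}g_i$. The third step removes the constraint on $b$, which is free of charge in the rotation-invariant Gaussian model. The best sector gives \eqref{eq:main}. The splitting into one non-Gaussian projection and a Gaussian remainder was found for convex risk minimization in \cite{YLTL26}. Here there is no convexity, and replica symmetry may be broken.

\paragraph{The condensed vector as order parameter.}
Given $\sigma$, the hidden layer has law $\mathcal N(\beta m(\sigma),\beta I/N)$, so it agrees with $\beta m(\sigma)$ up to $o(1)$ in every coordinate. Equation \eqref{eq:laplace} is its quenched Laplace principle, with rate $P_N-\Psi_N$. Thus $\Psi_N$ is the exact retrieval landscape, including its mixture states and its metastable part.

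In particular, let $\mathcal M_\epsilon=\{h:\Psi_N(h)\ge P_N-\epsilon\}$ and take $W=\min\{\epsilon,\operatorname{dist}_\infty(\cdot,\mathcal M_\epsilon)\}$. The supremum in \eqref{eq:laplace} is still $P_N$, so hidden configurations at distance at least $\epsilon$ from $\mathcal M_\epsilon$ have Gibbs weight at most $e^{-\epsilon N+o(N)}$. The vector $\beta m(\sigma)$ therefore lies, in the sup norm, close to the near-maximizers of $\Psi_N$.

Two bounds follow at once:
\begin{equation}\label{eq:gain}
0\le P_N-\cP(\delta_0)\le\sup_h\Big\{\E\log\cosh(h\cdot\xi)-\frac{|h|^2}{2\beta}\Big\}.
\end{equation}
The first is the choice $h=0$. For the second, multiply the fields in \eqref{eq:ref} by independent random signs, which leaves $\cP$ unchanged, and apply Jensen's inequality to the signs. This gives $\cP(\eta)\le\cP(\delta_0)+\int\log\cosh\,d\eta$. Since $\log\cosh x\le x^2/2$, the right side of \eqref{eq:gain} vanishes for $T\ge\|\Sigma\|$. In that range all pattern laws with the same $\pi$ have the same pressure, also inside the spin-glass phase.

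\paragraph{Extremal patterns.}
At fixed second moment, a field of constant modulus is the most effective one (End Matter):
\begin{equation}\label{eq:rms}
\cP(\eta)\le\cP(\delta_{\bar x}),\qquad \bar x^2=\int x^2\,\eta(dx).
\end{equation}
Suppose that the patterns are uncorrelated and normalized, $\Sigma=I$. Then $\eta_h$ has second moment $|h|^2$, and
\begin{equation}\label{eq:extremal}
\cP(\delta_0)\le P_N\le P_{\rm bin}:=\sup_{x\ge0}\Big\{\cP(\delta_x)-\frac{x^2}{2\beta}\Big\}.
\end{equation}
The left side is the Gaussian pressure of \cite{CCM26}, and the right side is the pressure of independent $\pm1$ patterns \cite{ABC26}. No law satisfying (B) falls outside this interval. Both ends are explicit, since by \cite{ABC26}
\begin{multline}\label{eq:explicit}
\cP(\delta_x)=\sup_{r>0}\inf_\zeta\Big\{\phi_{\alpha\beta r^2/2,\zeta}(0,x)+\alpha\,\mathcal E(\zeta)\\
+\alpha\Big(\log r-\frac{r^2-1}2\Big)\Big\}.
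\end{multline}
Here $\zeta$ ranges over the probability measures with compact support in $[0,1)$,
\begin{equation*}
\mathcal E(\zeta)=\frac12\int_0^1\Big(\frac1{\int_q^1\zeta([0,s])\,ds}-\frac1{1-q}\Big)dq,
\end{equation*}
and $\phi=\phi_{a,\zeta}$ solves the Parisi equation
\begin{equation}\label{eq:pde}
-\partial_s\phi=a\big(\phi''+\zeta([0,s])\,\phi'^2\big),\qquad\phi(1,\cdot)=\log\cosh .
\end{equation}

If one pattern $\xi^\mu$ takes the values $\pm1$, choosing $h$ along the $\mu$th axis gives $P_N=P_{\rm bin}$. Hence all uncorrelated binary patterns satisfying (B) have the limit pressure $P_{\rm bin}$. For example, take independent signs $y^1,\dots,y^d$ and store the $M=d(d-1)/2$ products $\xi^{ab}=y^ay^b$. Expanding $\xi\cdot A\xi$ in Walsh functions gives $\Var(\xi\cdot A\xi)\le Cd\Tr A^2$, with $d=O(\sqrt N)$. These $\alpha N$ memories are functions of only $O(\sqrt N)$ independent ones, yet their free energy is that of the AGS model.

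\paragraph{Structured memories.}
Let $(\xi^\mu)_{\mu\ge1}$ be a centered stationary sequence with bounded spectral density and absolutely summable fourth cumulants, for instance a centered function of an ergodic finite Markov chain. Szeg\H{o}'s theorem gives (A), and the Schur test applied to the fourth cumulants gives $\Var(\xi\cdot A\xi)\le C\Tr A^2$. The functional $\cP$ does not depend on $N$, and the supremum in \eqref{eq:Psi} increases with $M$. The thermodynamic limit therefore exists:
\begin{equation}\label{eq:stationary}
\lim_{N\to\infty}p_N=\sup_h\Big\{\cP\big({\rm Law}\textstyle\sum_\mu h_\mu\xi^\mu\big)-\dfrac{|h|^2}{2\beta}\Big\}
\end{equation}
in $L^1$, the supremum running over finitely supported sequences.

If $\xi$ satisfies a Poincar\'e inequality with constant $C_{\rm P}$, then $\Var(\xi\cdot A\xi)\le4C_{\rm P}C_0\Tr A^2$, so (B) holds whenever $C_{\rm P}=o(N)$. Subject to (A), the principle thus covers every log-concave law \cite{Kla23}. It also covers every centered image of a standard Gaussian vector under a map with bounded Lipschitz constant, such as random-feature patterns with a Lipschitz activation and the outputs of Lipschitz generative networks.

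\paragraph{Discussion.}
The principle \eqref{eq:main} separates the two roles of the patterns. The glassy noise is universal and depends only on the spectrum, while retrieval depends only on one-dimensional marginals. The Gaussian and binary solutions are the two extreme cases. Some hypothesis like (B) is necessary. If $\xi=\sqrt2\chi g$ with $\chi$ uniform on $\{0,1\}$, then $\Sigma=I$, but half of the neurons are silent. At small load and low temperature the pressure is then about half of the Gaussian one, contrary to \eqref{eq:extremal}. We have not treated such heterogeneous populations, for which we expect one Parisi order parameter per type of neuron. Also open are learning rules with anti-Hebbian terms, which have no real hidden layer, and dependence across neurons and patterns at the same time.

\appendix

\section{The non-Gaussian directions}\label{app:net}
We prove \eqref{eq:net}. Constants $C$ may depend on parameters already fixed, but never on $N$. By (B) with $A=I$, we have $\E|\xi|^4\le CN^2$, and the event
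\begin{equation*}
\mathcal G=\{|\xi|^2\le C_1N\},\qquad C_1=2\alpha C_0+1,
\end{equation*}
has probability tending to one.

\emph{(a) A weak observation.}
Suppose that \eqref{eq:net} fails. Along a subsequence there are $c>0$ and sets $\Theta$ of at least $e^{2cN}$ points in the ball of radius $\rho$, whose images under $v$ are pairwise more than $\delta$ apart. Write
\begin{equation*}
U=(U^0,U^1,U^2)=(\theta,\operatorname{Re}v(\theta),\operatorname{Im}v(\theta))\in\R^{3M},
\end{equation*}
so that $|U|\le C$. By the pigeonhole principle we may pass to a subset, still called $\Theta$, with at least $e^{cN}$ points, on which $U^1\cdot\Sigma\theta$ and $U^2\cdot\Sigma\theta$ each vary by at most $1/N$.

Let $\theta$ be uniform on $\Theta$, and observe $y=tU+B_t$, with $B$ a standard Brownian motion in $\R^{3M}$. Denote by $\la\cdot\ra$ the posterior, whose weights are proportional to $e^{y\cdot U-t|U|^2/2}$, by $\bar U$ its mean and by $A(y)$ its covariance. The stochastic localization identity $\frac d{dt}\E\Tr A=-\E\Tr A^2$ \cite{Eld20} provides, for any $\kappa>0$, a time $t\in[\kappa N,2\kappa N]$ with
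\begin{equation}\label{eq:pin}
\E\Tr A^2\le\frac C{\kappa N}.
\end{equation}
The mutual information between $U$ and $y$ is at most $t\max|U|^2/2$. We fix $\kappa$ so small that it is at most $cN/2$.

\emph{(b) Projections are Gaussian under the posterior.}
Take $\xi$ independent of $(U,y)$, and set, for $j,k\in\{0,1,2\}$,
\begin{equation*}
w^j=U^j-\bar U^j,\quad Z_j=w^j\cdot\xi,\quad Q_{jk}(y)=\la w^j\cdot\Sigma w^k\ra .
\end{equation*}
Fix $s\in\R^3$. Put $w=\sum_js_jw^j$, $\xi_s=(s_0\xi,s_1\xi,s_2\xi)$ and $q(y)=s\cdot Q(y)s$. The derivative of $\la f(U)\ra$ in $y$ along $\xi_s$ is $\la f(U)\,w\cdot\xi\ra$. Define
\begin{equation*}
X(y)=\xi_s\cdot A(y)\xi_s,\qquad X'(y)=\la(w\cdot\Sigma w)(w\cdot\xi)\ra .
\end{equation*}
Then $X$ is the second derivative along $\xi_s$ of the logarithm of the posterior normalization, and $X'$ is the derivative of $q$ along $\xi_s$.

Given $y$, the variable $X$ is a quadratic form in $\xi$ with mean $q$. By (B) and \eqref{eq:pin},
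\begin{equation*}
\E(X-q)^2\le C\varepsilon_NN\,\E\Tr A^2\longrightarrow0 .
\end{equation*}
Averaging first over $\xi$, we also have
\begin{equation*}
\E X'^2\le C_0\,\E\big|\la(w\cdot\Sigma w)w\ra\big|^2\le C\,\E\|A\|\longrightarrow0 .
\end{equation*}
These estimates survive a shift of $y$ along $\xi_s$. Given $(U,\xi)$, the density of $y+r\xi_s$ with respect to the law of $y$ has second moment $e^{r^2|\xi_s|^2/t}$. For $r\in[0,1]$ this is bounded on $\mathcal G$, because $t\ge\kappa N$. By Cauchy--Schwarz,
\begin{equation*}
\sup_{0\le r\le1}\E\big[\mathbf1_{\mathcal G}\,(|X-q|+|X'|)(y+r\xi_s)\big]\longrightarrow0 .
\end{equation*}
Taylor's formula gives
\begin{align*}
\log\la e^{s\cdot Z}\ra&=\int_0^1(1-r)\,X(y+r\xi_s)\,dr,\\
|q(y+r\xi_s)-q(y)|&\le\int_0^1|X'(y+r'\xi_s)|\,dr' .
\end{align*}
Hence $\log\la e^{s\cdot Z}\ra-\frac12s\cdot Qs\to0$ in probability, for every $s\in\R^3$.

Pass to a subsequence along which this holds almost surely for all rational $s$. The matrices $Q$ are bounded. Along any further subsequence on which they converge, the posterior law of $Z$ converges, with all its moments, to a centered Gaussian law, by the continuity theorem for Laplace transforms. Stein's identity therefore holds in the limit:
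\begin{equation}\label{eq:stein}
\la Z_je^{iZ_0}\ra-iQ_{j0}\la e^{iZ_0}\ra\longrightarrow0 .
\end{equation}
The convergence is in probability, and also in $L^1$ since $\E\la Z_j^2\ra\le C$.

\emph{(c) Decoding.}
Let $j\in\{1,2\}$. By \eqref{eq:v}, $\la|w^j|^2\ra=\la w^j\cdot U^j\ra$ is the real or the imaginary part of
\begin{equation}\label{eq:decode}
\E_\xi\Big[e^{i\bar U^0\cdot\xi}\,\big\la(Z_j-i\,w^j\cdot\Sigma\theta)\,e^{iZ_0}\big\ra\Big].
\end{equation}
The variable $w^j\cdot\Sigma\theta=U^j\cdot\Sigma\theta-\bar U^j\cdot\Sigma\theta$ has posterior mean $Q_{j0}$. By the choice of $\Theta$, its posterior variance is at most $C(N^{-2}+\|A\|)$. Equations \eqref{eq:pin} and \eqref{eq:stein} thus show that \eqref{eq:decode} tends to zero in $L^1$, so that
\begin{equation*}
\E\,|v(\theta)-\la v\ra|^2\longrightarrow0 .
\end{equation*}
The values of $v$ on $\Theta$ are $\delta$-separated, so $\theta$ can be recovered from $y$ with probability tending to one. By Fano's inequality the mutual information is at least $(c-o(1))N$. This contradicts (a) and proves \eqref{eq:net}.

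\section{Truncations}\label{app:trunc}
We reduce \eqref{eq:HS} to a bounded potential on a bounded set.

\emph{(a) The radius.}
Let $\xi_i'$ be any independent identically distributed vectors and $\epsilon_i$ independent signs. Symmetrization and contraction \cite{LT91} give, for $p\ge1$,
\begin{multline}\label{eq:sym}
\Big\|\sup_{|e|\le1}\frac1N\sum_i|e\cdot\xi_i'|\Big\|_{L^p}\\
\le\sup_{|e|\le1}\E|e\cdot\xi'_1|+\frac4N\Big\|\sum_i\epsilon_i\xi_i'\Big\|_{L^p}.
\end{multline}
For $\xi_i'=\xi_i$ the supremum on the left is $Y=\max_\sigma|m(\sigma)|$. Since $\E|\xi|^4\le CN^2$, it follows that $Y$ is bounded in $L^4$.

Given $\sigma$, the untilted hidden layer has law $\mathcal N(\beta m,\beta I/N)$. On $\{\beta Y\le R/2\}$, with $R$ large, it exceeds the radius $R$ with probability at most $e^{-cR^2N}$, which beats the bounded tilt $W$. Restricting \eqref{eq:HS} to $|\theta|\le R$ then changes it by $o(1)$. On the complementary event both quantities are at most $C(1+Y^2)$ in absolute value. The restriction thus costs at most $CR^{-2}+o(1)$ in $L^1$. The same argument applies to the Gaussian model \eqref{eq:ref}, with an error that vanishes as $R\to\infty$ for fields with a bounded first moment.

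\emph{(b) Sparse sums.}
Let $D(k)$ be the maximum of $|\sum_i\tau_i\xi_i|$ over the $\tau\in\{0,\pm1\}^N$ with at most $k$ nonzero entries. We claim that there is $C$ such that, for each fixed $a\in(0,1)$,
\begin{equation}\label{eq:sparse}
\mathbb P\big(D(aN)>Ca^{1/3}N\big)\longrightarrow0 .
\end{equation}
Estimates of this type are familiar from random matrix theory \cite{MP14}; the following argument needs no moment assumption beyond (A) and (B).

By \eqref{eq:sym} with $\xi'=\xi\mathbf1_{\mathcal G^c}$ and $p=1$, the neurons with $|\xi_i|^2>C_1N$ contribute $o(N)$ in $L^1$ to $D(N)$. We may therefore set their vectors to zero.

Fix $k\le N$ and $\tau$, and put $\lambda=C_2(N/k)^{2/3}$. Go through the support of $\tau$ in order, keeping a running sum $x$ that starts at zero. Skip the index $i$ if $|\xi_i\cdot x|>\lambda|x|$, and otherwise add $\tau_i\xi_i$ to $x$. Given the past, an index is skipped with probability at most $C_0/\lambda^2$. The probability that more than $3k/4$ indices are skipped for some $\tau$ is at most
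\begin{equation*}
(2eN/k)^k\,2^k\,(C_0/\lambda^2)^{3k/4}\le e^{-k}
\end{equation*}
for $C_2$ large. Each addition increases $|x|^2$ by at most $2\lambda|x|+C_1N$, so that $|x|\le2k\lambda+\sqrt{C_1kN}$ throughout. With probability at least $1-e^{-k}$,
\begin{equation*}
D(k)\le CN(k/N)^{1/3}+D(3k/4).
\end{equation*}
Iterate from $k=aN$ until $k\le N^{1/4}$, where $D(k)\le k\sqrt{C_1N}=o(N)$. This proves \eqref{eq:sparse}.

\emph{(c) The potential.}
Set $\ell(z)=\log\cosh(\min\{|z|,L\})$. This function is $1$-Lipschitz, and satisfies $0\le\ell\le L$ and
\begin{equation*}
0\le\log\cosh z-\ell(z)\le(|z|-L)_+ .
\end{equation*}
If $|\theta|\le R$, at most $RYN/L$ indices have $|\theta\cdot\xi_i|>L$. Replacing $\log\cosh$ by $\ell$ therefore changes the restricted pressure by at most $R\,D(RYN/L)/N\le RY$. By \eqref{eq:sparse} and the $L^4$ bound on $Y$, this error vanishes in $L^1$ as $N\to\infty$ and then $L\to\infty$.

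In the Gaussian model the fields are $h\cdot\xi_i+b\cdot\Sigma_\circ^{1/2}g_i$, with $h$ fixed, $|h|\le2R$ and $|b|\le R$. There the expected error is at most $CR^2/L$, since $(|z|-L)_+\le z^2/L$ and the matrix with rows $g_i$ has norm $O(\sqrt N)$ in $L^2$.

\section{The variational principle}\label{app:main}
We prove \eqref{eq:laplace}. Since $\Psi_N(h)\le\cP(\delta_0)+\sqrt{C_0}|h|-|h|^2/2\beta$, the supremum there can be restricted to a ball $|h|\le R_*$ independent of $N$. Fix a large $R\ge R_*$, then $L$, then $\epsilon>0$. The parameters $\rho$ and $\delta\le\epsilon$ are chosen in (b).

\emph{(a) Sectors.}
By (A) there is a subspace $V_0$ of dimension $o(N)$, spanned by common eigenvectors of $\Sigma$ and $\Sigma_\circ$, such that $\Sigma^{1/2}-\Sigma_\circ^{1/2}$ has norm $o(1)$ on $V_0^\perp$. Let $\cV\subset\R^M$ be the union of the unit ball of $V_0$, the coordinate vectors, and the real and imaginary parts of the vectors $v(\theta)$, $|\theta|\le\rho$. Put $\|b\|_*=\sup_{v\in\cV}|v\cdot b|$. The set $\cV$ is bounded, and by \eqref{eq:net} it has a $\delta/2R$-net $\cV'$ of size $e^{o(N)}$. For $|h|\le2R$ define
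\begin{equation*}
B_h=\big\{|b|\le R:\ \|b\|_*,\ |h\cdot b|,\ |h\cdot\Sigma b|\le\delta\big\}.
\end{equation*}

The ball $|\theta|\le R$ is covered by the sectors $h+B_h$, with $h$ in a deterministic list $\mathcal L$ of size $e^{o(N)}$. To see this we use the greedy procedure of \cite{FK99}. Given $\theta$, start from $h=0$. As long as some $v\in\cV'\cup\{h,\Sigma h\}$ has $|v\cdot(\theta-h)|>\delta/2$, move $h$ to $h\pm\kappa v$, with the sign of $v\cdot(\theta-h)$. Here $\kappa=\delta/2\Lambda^2$, where $\Lambda$ bounds $2R$, $2C_0R$ and the norms in $\cV$. Each move lowers $|\theta-h|^2$ by at least $\kappa\delta/2$. Hence $|\theta-h|\le R$ and $|h|\le2R$ throughout, and the procedure stops after a bounded number of moves with $\theta-h\in B_h$. Each move has at most $2|\cV'|+4$ outcomes, so only $e^{o(N)}$ vectors $h$ can be reached.

\emph{(b) Replacement inside a sector.}
Define
\begin{equation*}
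F(h)=\frac1N\log\int_{B_h}e^{\sum_i\ell(h\cdot\xi_i+b\cdot\xi_i)}\,\gamma(h+db),
\end{equation*}
and let $F^{\rm G}(h)$ be the same quantity with $b\cdot\Sigma^{1/2}g_i$ in place of $b\cdot\xi_i$. We show that $\rho$ and $\delta$ can be chosen so that
\begin{equation}\label{eq:lind}
\sup_{|h|\le2R}|\E F(h)-\E F^{\rm G}(h)|\le3\epsilon .
\end{equation}

Replace the neurons one at a time. Each step compares
\begin{equation*}
\E\log\la e^{\ell(h\cdot\xi+b\cdot\xi)}\ra\quad\text{and}\quad\E\log\la e^{\ell(h\cdot\xi+b\cdot\Sigma^{1/2}g)}\ra,
\end{equation*}
where $\la\cdot\ra$ is now a cavity measure on $B_h$, independent of $(\xi,g)$. Approximate the logarithm on $[1,e^L]$, within $\epsilon$, by a polynomial of degree $n_0$. It remains to compare, for $n\le n_0$ and arbitrary $b^1,\dots,b^n\in B_h$, the expectations of the bounded continuous function $\prod_ae^{\ell(z_a)}$ at the two vectors
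\begin{equation*}
z_a=h\cdot\xi+b^a\cdot\xi,\qquad z_a'=h\cdot\xi+b^a\cdot\Sigma^{1/2}g .
\end{equation*}
Their second moments are at most $9C_0R^2$. By tightness and L\'evy's continuity theorem, there are $t_0\ge1$ and $\epsilon'>0$, depending only on $(C_0,R,L,\epsilon)$, with the following property. If the characteristic functions of $z$ and $z'$ differ by at most $\epsilon'$ for $\|t\|_1\le t_0$, then the expectations of the polynomial differ by at most $\epsilon$.

Take $\rho=3Rt_0$. With $\tau=\sum_at_a$ and $b=\sum_at_ab^a$,
\begin{align*}
\E e^{it\cdot z}&=K(\tau h+b)\,e^{-(\tau^2h\cdot\Sigma h+2\tau h\cdot\Sigma b+b\cdot\Sigma b)/2},\\
\E e^{it\cdot z'}&=K(\tau h)\,e^{-(\tau^2h\cdot\Sigma h+b\cdot\Sigma b)/2}.
\end{align*}
The segment from $\tau h$ to $\tau h+b$ lies in the ball of radius $\rho$. The formula for $\nabla K$ therefore gives
\begin{equation*}
|K(\tau h+b)-K(\tau h)|\le2e^{C_0\rho^2/2}\|b\|_*\le2e^{C_0\rho^2/2}t_0\delta .
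\end{equation*}
Also $|\tau h\cdot\Sigma b|\le t_0^2\delta$. For $\delta$ small the characteristic functions are within $\epsilon'$, and \eqref{eq:lind} follows.

\emph{(c) The Gaussian sector.}
On $B_h$ we have $\gamma(h+db)=e^{-N|h|^2/2\beta+O(N\delta)}\gamma(db)$. Moreover the projection of $b$ on $V_0$ has norm at most $\delta$, so $|(\Sigma^{1/2}-\Sigma_\circ^{1/2})b|\le C\delta+o(1)$. Therefore
\begin{equation}\label{eq:FG}
\E F^{\rm G}(h)=-\frac{|h|^2}{2\beta}+G_h(B_h)+O(\delta)+o(1),
\end{equation}
with a constant independent of $\rho$, where
\begin{equation*}
G_h(B)=\frac1N\E\log\int_Be^{\sum_i\ell(h\cdot\xi_i+b\cdot\Sigma_\circ^{1/2}g_i)}\,\gamma(db).
\end{equation*}

Let $\Gamma_N(h)$ be the same expression with $B=\R^M$ and $\log\cosh$ in place of $\ell$. It is the expected pressure of the model \eqref{eq:ref} in the fields $x_i=h\cdot\xi_i$. We have
\begin{equation}\label{eq:unif}
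\sup_{|h|\le2R}|\Gamma_N(h)-\cP(\eta_h)|\longrightarrow0 .
\end{equation}
Indeed, for any bounded sequence $h_N$ the laws $\eta_{h_N}$ have bounded second moments. Along a subsequence they converge in $W_1$, and the empirical law of the fields has the same limit in mean. Both $\Gamma_N$ and $\cP$ are $1$-Lipschitz in the law of the fields, so \eqref{eq:ref} applies.

Clearly $G_h(B_h)\le\Gamma_N(h)$. For the converse, let $|h|\le R_*$ and let $\mathbb B$ be the ball of radius $R$. By Appendix~\ref{app:trunc}, $G_h(\mathbb B)\ge\Gamma_N(h)-e(R,L)-o(1)$. Here and below $e(R,L)$ denotes an error that vanishes as $L\to\infty$ and then $R\to\infty$.

It remains to pass from $\mathbb B$ to $B_h$. Round the eigenvalues of $\Sigma_\circ^{1/2}$, within $\epsilon$, to a bounded number of values, each of multiplicity at least $cN$. This is possible because the quantile function of $\pi$ is monotone and bounded, and it changes $G_h(\mathbb B)$ and $G_h(B_h)$ by at most $CR\epsilon$. In the rounded model, the disorder average of the Gibbs law of $b$ on $\mathbb B$ is invariant under the rotations of each eigenspace. By concentration on spheres,
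\begin{equation*}
\E\la\mathbf1\{|v\cdot b|>\delta/2\}\ra\le Ce^{-c'N}
\end{equation*}
for every $v\in\cV'\cup\{h,\Sigma h\}$. A union bound gives $\la\mathbf1_{B_h}\ra\to1$ in probability, and likewise $\gamma(B_h)\to1$. Since $\la\mathbf1_{B_h}\ra\ge e^{-LN}\gamma(B_h)$, bounded convergence gives $\frac1N\E\log\la\mathbf1_{B_h}\ra\to0$. Thus
\begin{equation}\label{eq:free}
G_h(B_h)\ge\Gamma_N(h)-e(R,L)-CR\epsilon-o(1).
\end{equation}

\emph{(d) The two bounds.}
Changing one $\xi_i$ changes $NF(h)$ by at most $L$. McDiarmid's inequality and $|\mathcal L|=e^{o(N)}$ give
\begin{equation*}
\E\max_{h\in\mathcal L}|F(h)-\E F(h)|\longrightarrow0,
\end{equation*}
and the same holds for any single deterministic $h$. On $B_h$ we have $\|b\|_\infty\le\delta$, so $W(h+b)=W(h)+O(\delta)$.

By Appendix~\ref{app:trunc} and the covering in (a), $p_N(W)$ is at most $\max_{h\in\mathcal L}\{W(h)+F(h)\}+C\delta$, up to an error of size $e(R,L)+o(1)$ in $L^1$. By \eqref{eq:lind}--\eqref{eq:unif},
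\begin{equation*}
\E F(h)\le\Psi_N(h)+C\epsilon+o(1)
\end{equation*}
uniformly on $\mathcal L$. This is the upper bound.

For the lower bound, let $h$ maximize $W+\Psi_N$, so that $|h|\le R_*$. Since $\ell\le\log\cosh$, restricting \eqref{eq:HS} to one sector gives $p_N(W)\ge W(h)+F(h)-C\delta$. By \eqref{eq:lind}--\eqref{eq:free},
\begin{equation*}
\E F(h)\ge\Psi_N(h)-e(R,L)-CR\epsilon-o(1).
\end{equation*}
Let $N\to\infty$, $\epsilon\to0$, $L\to\infty$ and $R\to\infty$, in this order. This proves \eqref{eq:laplace}, and \eqref{eq:main} is the case $W=0$.

\section{The optimal field}\label{app:rms}
We prove \eqref{eq:rms}. We may take the fields $x_i$ in \eqref{eq:ref} independent with law $\eta$.

\emph{Reduction to a sphere.}
Write \eqref{eq:ref} as an integral over the hidden variable $b$, and restrict it to $|b|\le R$ as in Appendix~\ref{app:trunc}. Split the range of $|\Sigma_\circ^{1/2}b|$ into finitely many intervals of length $\epsilon$. On each interval, rescaling $\Sigma_\circ^{1/2}b$ to a fixed norm $r$ changes the pressure by $O(\epsilon)$. By the Efron--Stein inequality each restricted log-partition function has variance $O(N)$, so the largest one determines the pressure. The weights of the intervals do not depend on $\eta$.

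It therefore suffices to fix $r$ and to prove $f_N(\eta)\le f_N(\delta_{\bar x})+o(1)$, where
\begin{equation*}
f_N(\eta)=\frac1N\E\log\int\prod_i\cosh(x_i+r\,\omega\cdot g_i)\,\nu_N(d\omega)
\end{equation*}
and $\nu_N$ is an arbitrary probability measure on the unit sphere. By approximation we may take $\nu_N$ finitely supported.

\emph{Cavity increments.}
Add to the Hamiltonian the standard mixed $p$-spin perturbation in $\omega$, with strength $N^{1/3}$ and random coefficients \cite[Sec.~3.2]{Pan13}. It changes $f_N$ by $o(1)$. Now replace the fields $x_i$ by $\bar x$ one at a time. The $n$th replacement increases $Nf_N$ by the average, over the coefficients, of
\begin{align*}
\Delta_n&=\phi_n(\bar x)-\int\phi_n\,d\eta,\\
\phi_n(x)&=\E\log\la\cosh(x+r\,\omega\cdot g)\ra_n,
\end{align*}
where $\la\cdot\ra_n$ is the Gibbs measure without neuron $n$. The functions $\phi_n$ are $1$-Lipschitz, so the $\Delta_n$ are bounded. The log-partition functions have variance $O(N)$, uniformly in $n$. Hence the Ghirlanda--Guerra identities hold asymptotically, on average over $n$ and over the coefficients \cite[Thm.~3.2]{Pan13}.

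Suppose that the average of $\Delta_n$ stays below $-c<0$ along a subsequence. We can then choose $n=n(N)$ and the coefficients so that $\Delta_n\le-c/2$ while the errors in the identities tend to zero. Along a further subsequence the array of overlaps $\omega\cdot\omega'$ converges in law. A limit satisfying the identities is generated by a Ruelle cascade with some overlap law $\zeta$ on $[0,1]$, and the cavity functional is continuous in the law of the array \cite[Chaps.~1--3]{Pan13}. Thus $\phi_n\to\phi_{r^2/2,\zeta}(0,\cdot)$ pointwise, with $\phi$ the solution of \eqref{eq:pde}. By dominated convergence, $\Delta_n$ converges to the corresponding difference for $\phi$.

\emph{Concavity in the squared field.}
The function $\phi(0,\cdot)$ is concave in $x^2$. This fact is used in \cite{ABC26} to compare mixtures of independent binary patterns, and we recall the reason. The third derivative $\psi=\phi'''$ is odd in $x$ and solves
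\begin{equation*}
-\partial_s\psi=a\big(\psi''+2\zeta([0,s])\phi'\psi'+6\zeta([0,s])\phi''\psi\big).
\end{equation*}
At $s=1$ it equals $-2\tanh x\operatorname{sech}^2x$, which is nonpositive for $x\ge0$. The maximum principle on the half-line preserves this sign. So $\phi'$ is concave on $[0,\infty)$ with $\phi'(0)=0$, and $\phi'(x)/x$ is nonincreasing, which is the asserted concavity. Jensen's inequality now gives $\lim\Delta_n\ge0$. This contradiction proves \eqref{eq:rms}.

\end{document}
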